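\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P^\beta}
\newcommand{\Ex}{\mathbf E}
\newcommand{\sP}{\mathscr P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathsf m}
\newcommand{\sd}{\mathsf d}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\step}[1]{\par\medskip\emph{#1}.\ }

\begin{document}

\title[Wasserstein diffusion in negative curvature]{The Wasserstein diffusion\\ over a negatively curved surface\\ is non-degenerate}
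\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Sturm's Wasserstein diffusion, which is reversible for the entropic measure, is non-degenerate over every closed Riemannian surface of negative curvature and at every inverse temperature. In fact, every non-constant potential energy has positive Dirichlet energy. The known proof for spheres and tori relies on continuous families of isometries, which do not exist in negative curvature. We construct instead random Lipschitz curves of measures along which the small Laguerre cells of a Dirichlet--Ferguson sample repeatedly close and reopen.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected smooth Riemannian manifold with distance $\sd$ and normalized volume $\m$, and let $(\sP,W_2)$ be its $L^2$-Wasserstein space. For every $\beta>0$, K.-T.~Sturm constructed the \emph{entropic measure} $\PP$ on $\sP$ \cite{Stu11} and a $\PP$-reversible \emph{Wasserstein diffusion} \cite{Stu24}. The Dirichlet form of this process is defined by relaxation. It might therefore vanish identically, in which case the process would not move. Sturm excluded this for the sphere and the torus and left the general case open. We settle the question for all surfaces of negative curvature.

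A \emph{cylinder function} has the form $f(\mu)=\Phi(\mu V_1,\dots,\mu V_k)$, where $\Phi\in C^1(\R^k)$, $V_i\in C^1(M)$ and $\mu V=\int V\diff\mu$. Set
\[
V_\mu=\sum_i\partial_i\Phi(\mu V_1,\dots,\mu V_k)\,V_i,\qquad \|\nabla f\|^2(\mu)=\int_M|\nabla V_\mu|^2\diff\mu .
\]
The form of the Wasserstein diffusion is
\begin{equation}\label{eq:form}
\cE(f)=\inf\Big\{\liminf_n\tfrac12\int_{\sP}\|\nabla f_n\|^2\diff\PP:\ f_n\text{ cylinder},\ f_n\to f\text{ in }L^2(\PP)\Big\}.
\end{equation}

\begin{mthm}
Let $M$ be a closed connected surface with negative Gaussian curvature, and let $\beta>0$. Then $\cE(f)>0$ for every cylinder function $f$ with $\|\nabla f\|(\m)\neq0$. In particular:
\begin{itemize}
\item for every non-constant $V\in C^1(M)$, the function $\mu\mapsto\mu V$ has positive energy;
\item the Wasserstein diffusion over $M$ is non-degenerate.
\end{itemize}
\end{mthm}

\section{Motivations and main results}

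\subsection{The entropic measure}
M.-K.~von Renesse and Sturm \cite{vRS09} introduced $\PP$ over the interval and the circle. There an integration-by-parts formula shows that the gradient form is closable, so that relaxation loses no energy.

In higher dimension $\PP$ is defined by duality. Let $c=\sd^2/2$. For $\nu\in\sP$ let $\varphi$ be the $c$-concave potential of the optimal map from $\m$ to $\nu$ \cite{McC01}. The \emph{conjugate} $\nu^\cc$ is the image of $\m$ under the a.e.\ defined map
\[
y\longmapsto\operatorname*{argmin}_{x\in M}\big(c(x,y)-\varphi(x)\big).
\]
Conjugation is a continuous involution of $\sP$ \cite[\S2.2]{Stu24}. By definition, $\PP$ is the law of $\nu^\cc$ when $\nu$ has the Dirichlet--Ferguson law with intensity $\beta\m$. We use T.~S.~Ferguson's description of the latter \cite{Fer73}: if $\Pi$ is a Poisson process on $M\times\R$ with intensity
\begin{equation}\label{eq:intensity}
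\beta\exp(-e^{-\tau})\diff\m(y)\diff\tau,
\end{equation}
then $\nu$ is the normalization of $\sum_{(y,\tau)\in\Pi}e^{-\tau}\delta_y$. We call $\tau$ the \emph{depth} of an atom.

\subsection{Test plans}
Lower bounds for relaxed energies come from the test plans of L.~Ambrosio, N.~Gigli and G.~Savar\'e \cite{AGS14}. Here a \emph{test plan} is a random curve $(\mu_t)_{t\in[0,1]}$ in $\sP$ which is $L$-Lipschitz and satisfies $\operatorname{law}(\mu_t)\le C\,\PP$ for all $t$, with deterministic $L$ and $C$. For a cylinder function we have $|\frac{\mathrm d}{\mathrm dt}f_n(\mu_t)|\le L\|\nabla f_n\|(\mu_t)$. Integrating and passing to the limit in \eqref{eq:form} gives
\begin{equation}\label{eq:test}
\Ex|f(\mu_1)-f(\mu_0)|^2\le 2CL^2\,\cE(f).
\end{equation}

A flow of isometries of $M$ preserves $\PP$ and so induces a test plan. Such symmetries underlie the non-degeneracy results of \cite{Stu24}. By Bochner's theorem there is no such flow in negative curvature. The two cases together yield the following.

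\begin{cor}
The Wasserstein diffusion is non-degenerate over every closed connected surface of constant curvature.
\end{cor}

\begin{proof}
If the curvature is negative, apply the Main Theorem. Otherwise $M$ has a non-trivial Killing field, and we argue as in \cite{Stu24}. If $\cE$ vanished, then by \eqref{eq:test} the Killing flow would fix $\PP$-a.e.\ measure, hence also its conjugate. This is impossible, because a Dirichlet--Ferguson sample a.s.\ has an atom outside the zero set of the field.
\end{proof}

\subsection{Outline of the construction}
Our main step, Theorem~\ref{t:plan}, is the construction of test plans without symmetries.

In negative curvature the conjugates of the finitely supported measures that we consider are again finitely supported, on the vertices of a Laguerre diagram (Lemma~\ref{l:vertex}). To move at finite $W_2$-speed, we keep the masses of these vertices constant. A new small atom of $\nu$ replaces one vertex by three. This adds two mass constraints, which dictate the motion of the new atom. That motion need not preserve the law of the atom, and there are infinitely many atoms.

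To prevent these errors from accumulating, we shrink each small cell to a point at very short time intervals, together with the smaller cells attached to it, and then draw it afresh. The cost is proportional to the diameter of the cell, which decays much faster than the required frequency grows.

Labelled atoms with frozen masses, approximated by finitely many large ones, are also used by L.~Dello Schiavo \cite{DS22} for the diffusion reversible for the Dirichlet--Ferguson law itself. Here the frozen masses are those of $\nu^\cc$, while the masses of $\nu$ vary.

\subsection{Scope}
Two atoms of comparable size fall into the same triangle with probabilities whose sum over all levels diverges, so we must allow such pairs. In the plane, a generic pair can always be inserted one point after the other, and the constraints are as many as the position variables. In dimension at least three a pair can create more vertices than this. We do not treat higher dimensions, nor curvature which is not everywhere negative.

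\section{Laguerre diagrams}

From now on $M$ is a surface with curvature $\kappa<0$, and $\varrho>0$ is small in terms of $M$ and $\beta$.

\subsection{Vertices}
A \emph{diagram} is a finite set of distinct \emph{atoms} $y_i\in M$ with \emph{weights} $\psi_i\in\R$. Set
\[
\varphi=\min_i\big(c(\cdot,y_i)-\psi_i\big),\qquad \varphi_y=c(\cdot,y)-\varphi .
\]
An atom is \emph{active} at $x$ if it attains the minimum there. Its \emph{cell} is the set where it is active, and $s_i$ is the $\m$-measure of the cell. Then $\varphi$ is the potential of $\nu=\sum_is_i\delta_{y_i}$. If all $s_i$ are positive, $\nu$ determines the weights up to a common constant.

A diagram is \emph{simple} if:
\begin{itemize}
\item every cell has positive measure and lies in $B(y_i,2\varrho)$;
\item only finitely many points, the \emph{vertices}, have more than two active atoms;
\item each vertex $z$ has exactly three, and their images under $\exp_z^{-1}$ are not collinear.
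\end{itemize}
We index vertices $z_T$ by their triples $T$ of atoms, called \emph{triangles}. When discussing $T$ we identify points near $z_T$ with tangent vectors through $\exp_{z_T}$, and we write $\triangle_T$ for the convex hull of its atoms. Set
\[
\psi_T(y)=\varphi_y(z_T),\qquad D_T=\big\{\psi_T=\min\nolimits_S\psi_S\big\},\qquad a_T=\m(D_T).
\]

The next lemma uses the sign of the Ma--Trudinger--Wang tensor near the diagonal, computed by G.~Loeper \cite[Thm.~3.8]{Loe09}.

\begin{lem}\label{l:vertex}
In a simple diagram, let $y$ be a point other than an atom. Then every local minimum of $\varphi_y$ is a vertex $z_T$, and $y$ lies in the interior of $\triangle_T$. Consequently $D_T\subset\triangle_T$ and
\[
\nu^\cc=\sum_Ta_T\,\delta_{z_T}.
\]
\end{lem}

\begin{proof}
Let $x$ be a local minimum. Since $\varphi$ is $2\varrho$-Lipschitz, $\sd(x,y)\le2\varrho$. Write $y=\exp_xp$ and $y_i=\exp_xp_i$ for the active atoms. Near $x$ we have $\varphi_y=\max_if_i$, where $f_i=c(\cdot,y)-c(\cdot,y_i)+\psi_i$ has gradient $p_i-p$ at $x$. Hence $p$ is a convex combination of the $p_i$. It remains to exclude $p=(1-t)p_1+tp_2$ with $0<t<1$.

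In that case the curve $\{f_1=f_2\}$ has a unit tangent $\xi\perp p_1-p_2$ at $x$. On at least one of its two branches from $x$ we have $\varphi_y=(1-t)f_1+tf_2$. This function is critical at $x$, and its second derivative along the curve is
\begin{equation}\label{eq:second}
A(p)-(1-t)A(p_1)-tA(p_2),\qquad A(p)=\operatorname{Hess}_xc(\cdot,\exp_xp)(\xi,\xi).
\end{equation}
The smooth function $A$ has the expansion $1-\frac{\kappa(x)}3\big(|p|^2-\langle p,\xi\rangle^2\big)+O(|p|^3)$. For small $\varrho$ it is therefore strictly convex on $[p_1,p_2]$. Thus \eqref{eq:second} is negative, a contradiction.
\end{proof}

In particular $a_T=O(\varrho^2)$, so we may assume $a_T\le\frac12$ and $\beta a_T\le\frac12$.

\subsection{Inserting an atom}
Let $z=z_T$, with atoms $y_i=\exp_zp_i$ for $i=1,2,3$, and let $y=\exp_zp$ be interior to $\triangle_T$. The \emph{child} $S_i$ is obtained from $T$ by replacing $p_i$ with $p$. If $b_i$ are the barycentric coordinates of $\triangle_T$, set
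\[
\Lambda_i=b_i/b_i(p),\qquad\Lambda=\min_i\Lambda_i .
\]
The \emph{tent} $\Lambda$ equals $\Lambda_i$ on $S_i$. To \emph{insert $y$ with height $h$} means to give it the weight $\psi_T(y)+h$.

\begin{lem}\label{l:insert}
There is $C=C(M)$ with the following property. Let $B(p,\eps)\subset\triangle_T$ and $0<h\le\eps^{3C}$, and consider only the four atoms above on $B(z,\eps^C)$.
\begin{enumerate}[(i)]
\item The cell of $y$ is a curvilinear triangle inside $B(z,\eps^{-C}h)$, with corners $z_{S_i}=\exp_z(h\xi_i)$. The part taken from the cell of $y_i$ has measure $h^2\alpha_i$.
\item On $B(z,20\varrho)$ we have $\psi_{S_i}=\psi_T+h\tilde\Lambda_i$.
\item The quantities $\xi_i,\alpha_i,\tilde\Lambda_i$ are smooth in $(z,y_1,y_2,y_3,y,h)$ up to $h=0$, with $C^3$-norms at most $\eps^{-C}$. At $h=0$ we have $\tilde\Lambda_i=\Lambda_i$, $\xi_i=-\nabla\Lambda_i$ and $\alpha:=\sum_i\alpha_i\ge1/C$.
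\end{enumerate}
\end{lem}

\begin{proof}
Put $x=\exp_z(h\xi)$ in the four competing functions, subtract $\varphi(z)$, and divide by $h$. The results are smooth up to $h=0$, where they equal $-\langle\xi,p_i\rangle$ and $-\langle\xi,p\rangle-1$. The limiting cell is the triangle $\{\xi:\langle\xi,p_i-p\rangle\le1\text{ for all }i\}$, whose corners are the $-\nabla\Lambda_i$. All intersections are transversal, with angles bounded below by a power of $\eps$. The implicit function theorem gives the assertions near this triangle. The cell has no other part in the ball, because $\varphi_y(x)-\varphi_y(z)\ge\eps\,\sd(x,z)/2$ there.
\end{proof}

Let $D\subset\triangle_T$ be measurable. If $p$ has velocity $\dot p$, then $(1-t)p+tp_i$ has velocity $(1-t)\dot p$. For each child, integrate the outward normal velocity of its sides against $\mathbf 1_D$ times the density of $\m$. The three numbers so obtained sum to zero. Omitting one of them defines the \emph{flux matrix} $J$.

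\begin{lem}\label{l:flux}
If $B(p,\eps)\subset D$, then $|J^{-1}|\le\eps^{-C}$.
\end{lem}

\begin{proof}
The flux through $[p,p_i]$ is $\phi_i=\vartheta_i\det(p_i-p,\dot p)$ with $\vartheta_i\ge\eps/C$, and the three numbers are the cyclic differences of the $\phi_i$. Since $\sum_ib_i(p)(p_i-p)=0$, the $\phi_i$ cannot all have the same strict sign. Hence $\max|\phi_i|\le\max|\phi_i-\phi_j|$. Finally, $\max_i|\det(p_i-p,\dot p)|\ge\eps|\dot p|$.
\end{proof}

\subsection{Bases}

\begin{defs}
A simple diagram is \emph{clean} if, for it and all nearby diagrams, the sets $D_T$ are the faces of a triangulation of $M$, the corners of $D_T$ are the atoms of $T$, and the edges are smooth arcs meeting at non-zero angles. The masses $a_T$ are then smooth functions of the atoms and weights. A \emph{base} is a clean diagram at which $(a_T)_T$ is a submersion into $\{\sum_Ta_T=1\}$.

A point of $D_T$ is \emph{central} if the segments joining it to the atoms of $T$ lie in the interior of $D_T$, except for those atoms, and are not tangent to $\partial D_T$.
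\end{defs}

\begin{lem}\label{l:clean}
In some triangles $T$ of a clean diagram insert central points $y_T$ with small heights $h_T>0$. The new diagram is clean, and its masses are smooth up to $h=0$. At $h=0$:
\begin{enumerate}[(i)]
\item a child $S$ of $T$ has mass $\m(D_T\cap S)$, and these masses depend on $y_T$ with rank two;
\item for $T'\ne T$, the derivative in $h_T$ of the total mass of $T'$ (or of its children) is the integral of the tent $\Lambda$ over $D_T\cap D_{T'}$, against a positive length density independent of $y_T$.
\end{enumerate}
\end{lem}

\begin{proof}
The only minimizer of $\varphi_{y_T}$ is $z_T$, so Lemma~\ref{l:insert} describes the new diagram. Compare two children of the same triangle through $\tilde\Lambda_i-\tilde\Lambda_j$, and other neighbouring triangles through $\psi_S-\psi_{S'}$. These functions are smooth up to $h=0$, have non-zero gradient, and vanish at common atoms. At $h=0$ they define the old triangulation with the segments added.

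This picture persists by the implicit function theorem. Near an atom, the theorem is applied in polar coordinates after division by the radius. Assertion (i) now follows from Lemma~\ref{l:flux}. For (ii), the arc $D_T\cap D_{T'}$ moves into $D_T$ with normal speed $\Lambda/|\nabla(\psi_T-\psi_{T'})|$.
\end{proof}

\begin{prop}\label{p:base}
For every small $\varrho$ there is a base in which every $D_T$ contains a non-empty open set of central points.
\end{prop}

\begin{proof}
We use a perturbed net, as in \cite{BDG18}. Take a maximal $\varrho$-separated set and move its points, one at a time, by at most $\varrho/10$. In normal coordinates, place each point at distance at least $\varrho/C$ from every line through two, and every circle through three, of the points already placed within distance $10\varrho$. This is possible because the number of such curves is bounded. Give all atoms weight zero.

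After rescaling by $1/\varrho$, every local limit as $\varrho\to0$ is a planar net with a uniformly non-degenerate Delaunay triangulation. In the plane the sets $D_T$ are the Delaunay triangles. By the stability argument of the previous proof, our diagram is clean for small $\varrho$. Moreover, after rescaling, each $D_T$ is $C^1$-close to a straight triangle with angles bounded below.

Insert the barycentre in every triangle. By Lemma~\ref{l:vertex}, the open edges of $D_T$ lie in the interior of $\triangle_T$, where the tent is positive. By Lemma~\ref{l:clean}(ii), the matrix $(\partial a_{T'}/\partial h_T)$ is positive on adjacent pairs and zero on other off-diagonal pairs. Its columns sum to zero. The maximum principle on the connected adjacency graph shows that it has corank one. Together with Lemma~\ref{l:clean}(i), this gives a submersion at $h=0$, hence for small $h>0$. Points near the barycentres of the new triangles are central.
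\end{proof}

\section{Hierarchical configurations}

Fix a base none of whose masses is an integer power of $2$. Adjoin a total mass $\Gamma\in(1,2)$, so that an atom has depth $-\log(\Gamma s_i)$. Let $w_0$ be the list of the atoms, the weights modulo constants, and $\Gamma$. Its value at the fixed base is $w^\circ$. Positions are recorded in fixed local charts in which $\m$ is Lebesgue measure, and lists carry the maximum norm.

\step{Constants}
Constants $C$ may now depend on $M,\beta,w^\circ$. We choose $C_1,C_2,C_3,C_4,R$ in this order, each large in terms of the previous ones, and set
\[
\eps_n=C_1^{-n-1},\quad\eps_n'=C_2^{-n-1},\quad\zeta_n=C_3^{-n-1},\quad\delta_n=C_4^{-n-1},\quad H_n=R^{(n+1)^2},\quad\omega_n=H_n^{-2}.
\]
The symbol $K_n$ stands for any bound $A^{n+1}$ in which $A$ depends only on $M,\beta,w^\circ,C_1,C_2$. We may assume that the base masses stay at distance at least $\zeta_0$ from all powers of $2$ when $|w_0-w^\circ|<\delta_0$.

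\subsection{Blocks in the flat model}
A \emph{frame} of level $n\ge1$ consists of a point $z$, three atoms spanning a triangle $\triangle\subset T_zM$, a number $\Gamma\in(1,2)$, and a $2$-Lipschitz function $e$. This function is defined on the ball of radius $5\varrho$ about a vertex of $w^\circ$, and satisfies
\begin{equation}\label{eq:frame}
D:=\{e>0\}\subset\triangle,\qquad\m\{|e|\le s\}\le C(n+1)s\quad(s>0).
\end{equation}

A \emph{block} is of one of two kinds.
\begin{itemize}
\item A \emph{single} is a point $p$ with a number $\ell>0$. It has three children $S_i$, with affine functions $\Lambda_{S_i}=\ell\Lambda_i$.
\item A \emph{pair} consists of two ordered points $p,p'$ and numbers $\ell,\ell',\varsigma>0$. Label the atoms so that $q_i=\Lambda_i(p')$ satisfy $q_1<q_2<q_3$; thus $p'\in S_1$. The five children are $S_2,S_3$, with the same functions as before, and the three children of $S_1$ at $p'$, with functions $\ell\Lambda_1+\varsigma\ell'\Lambda_j'$. Here primes refer to the insertion of $p'$ in $S_1$. Set $\theta=q_1+\varsigma\ell'/\ell$.
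\end{itemize}
These describe the limit $r\to0$ of insertions with heights $r\ell$ and $\varsigma r\ell'$. With the values at $h=0$ from Lemma~\ref{l:insert}, the logarithms of the normalized cell areas are
\[
g^\flat=\log(\Gamma\ell^2\alpha)\quad\text{or}\quad g^\flat=\Big(\log\big(\Gamma(\ell^2\alpha-\varsigma^2\ell'^2\alpha'_p)\big),\ \log(\Gamma\ell'^2\alpha')\Big).
\]
The flux matrix $J$ of a pair is defined as for a single, with both points moving. It is a $4\times4$ matrix.

A \emph{datum} is a frame with a block. Data of the same combinatorial kind are compared in the maximum norm, using the uniform norm for $e$.

\begin{defs}
A datum of level $n$ is \emph{perfect} if:
\begin{enumerate}[(P1)]
\item $e\ge\eps_n$ at the points of the block, and in a pair $p'$ is at distance at least $\eps_n$ from the three lines $pp_i$;
\item $g^\flat=0$, and in a pair $\theta\le q_2-\eps_n'$;
\item every interior edge of the subdivision meets $\{|e|\le\zeta_n\}$ in length at most $\zeta_n^{1/4}$;
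\item the \emph{marks} $\bar a_S=\m(D\cap S)$ of the children are at distance at least $\zeta_n$ from all powers of $2$.
\end{enumerate}
\end{defs}

\begin{lem}\label{l:flat}
Under \emph{(P1)} and \emph{(P2)} the following hold.
\begin{enumerate}[(i)]
\item $\ell^{\pm1},\ell'^{\pm1},\varsigma\le K_n$. Every child has inradius and mark at least $1/K_n$.
\item On each child $S$, the minimum $\min_{S'}\Lambda_{S'}$ equals $\Lambda_S$. At each of the four or five points which is not a corner of $S$, the function $\Lambda_S$ exceeds this minimum by at least $1/K_n$. The only exception occurs when $p'\in S$ and the point is a corner of $S_1$; the bound is then $\varsigma/K_n$.
\item The matrices $J$ and $\partial_\ell g^\flat$ have inverses bounded by $K_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For a single this is immediate from Lemmas~\ref{l:insert} and~\ref{l:flux}. Consider a pair.

The second flat cell cuts off one corner of the first, at the fractions $(\theta-q_1)/(q_i-q_1)$, $i=2,3$, of the adjacent sides. At least the fraction $(q_2-\theta)/(q_2-q_1)\ge1/K_n$ of the first cell remains. With $g^\flat=0$ this bounds $\ell$ and $\ell'$, and then $\theta<q_2$ bounds $\varsigma$. The rest of (i) follows from (P1).

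In (ii), the excess at $p'$ for $S_2$ or $S_3$ is $\ell(q_i-\theta)$. If $p'\in S$, then $\Lambda_S(p_1)/\ell$ is affine in $\theta$. It is at least $1$ at $\theta=q_1$ and non-negative at $\theta=q_2$. Indeed, if $S$ shares an edge with $S_i$, $i\in\{2,3\}$, then $\Lambda_S-\Lambda_{S_i}$ is non-positive at $p'$, hence non-negative at $p_1$. For the remaining child, $\Lambda_S$ is a positive multiple of $b_1$. Thus $\Lambda_S(p_1)\ge1/K_n$. The other cases concern a single insertion. These inequalities also give the first sentence of (ii).

Both matrices in (iii) are block triangular, and Lemma~\ref{l:flux} and (i) bound the inverses of their diagonal blocks.
\end{proof}

Any two children share a corner. Hence (ii) gives
\begin{equation}\label{eq:crease}
|\nabla\Lambda_S-\nabla\Lambda_{S'}|\ge\begin{cases}\varsigma/K_n&\text{if both contain }p',\\1/K_n&\text{otherwise.}\end{cases}
\end{equation}
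Set $e^\flat_{SS'}=(\Lambda_{S'}-\Lambda_S)/|\nabla\Lambda_{S'}-\nabla\Lambda_S|$. For adjacent children this is the signed distance to the line of their common edge.

By (i) there is an integer $C_0$ such that marks of level $j$, and base masses when $j=0$, exceed $2^{-C_0(j+1)}$. Put
\[
L_j=4\big(C_0(j+1)+1\big)^2\log R .
\]

\subsection{Configurations}
A \emph{configuration with $N$ levels} starts from a point $w_0$ with $|w_0-w^\circ|<\delta_0$ and its set $\cT_0$ of triangles. For $1\le n\le N$, the family $\cT_n$ is obtained from $\cT_{n-1}$ by \emph{splitting} at most $2^n$ triangles, each into the children of a block. A triangle born at level $j$ must be split by level $C_0(j+1)$, if $N$ is that large. The combinatorial information is called the \emph{type}.

An atom $k$ in the block of $T$, at level $n$, carries variables $(y_k,\ell_k)$. These form the list $w_n$, and $w=(w_0,\dots,w_N)$. The block also carries parameters $\rho_T\in[0,1]$ and $\sigma_k\in[0,L_n)$, with $\min_k\sigma_k=0$. Starting from $\tau_T=L_0$ on $\cT_0$, define
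\begin{equation}\label{eq:depth}
\tau_k=\tau_T-2\log\rho_T+\sigma_k,\qquad\tau_S=\tau_T^+:=\max_k\tau_k+L_n\quad\text{for the children $S$ of $T$}.
\end{equation}
Set $r_k=e^{-\tau_k/2}$, and $\varsigma=r'/r$ in a pair. The atoms are inserted successively with heights $h_k=r_k\ell_k$, using the formulas of Lemma~\ref{l:insert}. This defines all $z_T$ and $\psi_T$.

By the choice of $L_j$, an atom $k$ of level $n$ satisfies
\begin{equation}\label{eq:scale}
r_k\le\omega_n,\qquad r_k/r_j\le\omega_n\quad\text{for every atom $j$ of an earlier block on its branch}.
\end{equation}
Each of these quantities is a constant, itself at most $\omega_n$, times a product of parameters $\rho$. We use this expression when some $\rho$ vanishes.

Call two distinct triangles \emph{siblings} if they are children of one block, or if they belong to $\cT_0$ and their vertices at $w^\circ$ are within distance $10\varrho$. Let $\Psi_S$ be the minimum of $\psi_T$ over all $T\in\cT_N$ equal to or descending from $S$. For siblings set
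\[
e_{SS'}=\frac{\Psi_{S'}-\Psi_S}{\sd(z_S,z_{S'})},
\]
cancelling the common factor $r$ or $r'$. Let $e_T$ be the minimum of $e_{SS'}$ as $S$ runs over $T$ and its ancestors, and $S'$ over the siblings of $S$. We consider $e_T$ on the ball of radius $5\varrho$ belonging to the ancestor of $T$ in $\cT_0$. Finally set
\begin{equation}\label{eq:areas}
a_T=\m\{e_T>0\},\qquad s_k=h_k^2\alpha_k-\sum_jh_j^2\alpha_{j,k},\qquad g_k=\log(\Gamma s_k/r_k^2).
\end{equation}
Here $h_k^2\alpha_k$ is the area of the cell of $k$ at its insertion, and $h_j^2\alpha_{j,k}$ is the part taken from it by a later atom $j$. For a base atom, the first term is its area in the base.

The datum of the block of $T$ at level $n$ uses $z_T$, the atoms of $T$, $\Gamma$, and the function $e_T$ of the configuration \emph{truncated after level $n-1$}.

\begin{defs}
A configuration is \emph{regular} if the datum of every block of level $n$ is at distance less than $\delta_n$ from a perfect datum of level $n$.
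\end{defs}

Regularity is an open condition. The definition is inductive: regularity up to level $n$ and \eqref{eq:scale} ensure that all formulas up to that level make sense.

\begin{lem}\label{l:est}
Near a regular configuration, let $S,S'$ be siblings born at level $n$. For $n=0$ let $e^\flat_{SS'}$ be the function $e_{SS'}$ of the base alone.
\begin{enumerate}[(i)]
\item The uniform norm of $e_{SS'}-e^\flat_{SS'}$, and its Lipschitz constant in $(y,w,\rho)$, are at most $K_n\omega_n$. The same holds for $g-g^\flat$ at level $n\ge1$.
\item For $k>n$, the function $e_{SS'}$ is $K_k\omega_k$-Lipschitz in the variables $w,\rho$ of level $k$. Deleting all levels from $k$ on changes it by at most $K_k\omega_k$. The same holds for $g$ and for the areas of the base cells.
\item Every $z_T$ is $C$-Lipschitz in $w_0$ and $K_k\omega_k$-Lipschitz in the variables of level $k\ge1$.
\item The function $e_{SS'}$ is $2$-Lipschitz in $y$, and $\m(B\cap\{|e_{SS'}|\le s\})\le Cbs$ for every disc $B$ of radius $b$ in its domain.
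\end{enumerate}
\end{lem}

\begin{proof}
An insertion at level $k$ replaces $z$ by $\exp_z(h\xi)$, which differs from the identity by $K_k\omega_k$ in $C^1$. Since $\sum_{k\ge n}K_k\omega_k\le K_n\omega_n$, this gives (iii).

For a descendant $T$ of $S$, the difference $\psi_T-\psi_S$ is a sum of terms $h_j\tilde\Lambda_j$, at most two per level. By \eqref{eq:crease}, $\sd(z_S,z_{S'})$ equals $r$ or $r'$ times a smooth function bounded below by $1/K_n$. After division by it, a term of level $k$ has $C^1$-norm at most $K_k\omega_k$, by \eqref{eq:scale}. Taking minima preserves uniform and Lipschitz bounds. The remaining term $(\psi_{S'}-\psi_S)/\sd(z_S,z_{S'})$ is smooth in $r$ and equals $e^\flat_{SS'}$ at $r=0$. This proves (i) and (ii) for $e$. The same argument applies to \eqref{eq:areas}, where level $k$ contributes at most $2^{k+1}$ terms.

For small $\varrho$, the gradient of $(c(z',\cdot)-c(z,\cdot))/\sd(z,z')$ in normal coordinates is within $1/10$ of a constant unit vector. By the bounds just proved, $e_{SS'}$ is $2$-Lipschitz and increases at rate at least $1/2$ in a fixed direction. This gives (iv).
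\end{proof}

\begin{prop}\label{p:structure}
A regular configuration with all $\rho_T>0$ is a simple diagram, with vertices $z_T$, $T\in\cT_N$, and cell areas $s_k$. Its conjugate measure is
\begin{equation}\label{eq:mu}
\mu(w)=\sum_{T\in\cT_N}a_T\,\delta_{z_T}.
\end{equation}
The set $\{e_T>0\}$ lies in $\triangle_T$ if $T\in\cT_N$, and within distance $K_n\omega_n$ of $\triangle_T$ if $T$ is split at level $n$.
\end{prop}

\begin{proof}
Let $r_T$ be the smallest $r_k$ in the block which created $T$, with $r_T=1$ on $\cT_0$. We use induction on $N$, adding the claim that the vertices have disjoint balls $B(z_T,r_T/K_N)$ in which only their own atoms are active. For $N=0$ this holds when $\delta_0$ is small.

Let $y$ be an atom in the block of $T$ at level $N$, and let $r\le\omega_Nr_T$ belong to the first atom of the block. The weight of $y$ is at most $\psi_T(y)+K_Nr$. Form $\varphi_y$ with the first $N-1$ levels. Since $e_T(y)\ge\eps_N/2$, at every other vertex within distance $2\varrho$ of $y$ we have $\varphi_y\ge\psi_T(y)+r_T/K_N$. On a ball $B(z_T,r_T/K_N)$ we have $\varphi_y\ge\psi_T(y)+\sd(\cdot,z_T)/K_N$. Each component of an open sublevel set of $\varphi_y$ contains a local minimum, hence a vertex by Lemma~\ref{l:vertex}. It follows that $y$ can be active only in $B(z_T,K_Nr)$.

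In that ball only the atoms of $T$ and of its block matter. Lemma~\ref{l:insert} describes the first insertion. For a second atom, apply it to $S_1$. By Lemma~\ref{l:flat}(ii), the atom $p_1$ is inactive at the corners of the resulting triangle, with margin $r/K_N$. The competing functions are affine up to $K_Nr^2$, so $p_1$ is inactive on the whole triangle, which is therefore the new cell. The same margins show that $z_{S_2}$ and $z_{S_3}$ survive, and they provide the new balls.

Lemma~\ref{l:vertex} gives \eqref{eq:mu} and the first inclusion. The second follows because $\triangle_S$ lies within distance $K_k\omega_k$ of the triangle of its parent when $S$ is born at level $k$.
\end{proof}

By continuity the inclusions also hold when some $\rho$ vanishes. In that case we take \eqref{eq:mu} as a definition. In particular, truncations of regular configurations produce frames satisfying \eqref{eq:frame}.

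\subsection{Masses as coordinates}
Fix the type and the parameters. We define two maps of $w$.
\begin{itemize}
\item The map $F=(F_0,\dots,F_N)$ records masses. The list $F_0$ contains all but one of the $a_T$, $T\in\cT_0$, and enough coordinates of $w_0$ to form a chart of the base. For $n\ge1$, $F_n$ contains, for each block, the masses of all children but one and the numbers $g_k$.
\item The map $G$ records atoms. The list $G_0$ contains $(y_i,-\log(\Gamma s_i))$ for the base atoms, and $G_n$ contains $(y_k,g_k)$ for the atoms of level $n$.
\end{itemize}

Choose a perfect datum for each block. Let $\mathbf J$ be the block diagonal matrix formed by the derivative of $F_0$ for the base alone at $w^\circ$ and, for each block, by the flux matrix and the derivative of $g^\flat$ at its perfect datum. Define $\mathbf J^G$ in the same way for $G$. Its base block is invertible, since $(\partial s_i/\partial\psi_j)$ is the Laplacian of a connected weighted graph. Set
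\[
\|w\|=\max_n|w_n|/H_n .
\]

\begin{prop}\label{p:linear}
Consider a convex set of configurations which are regular with respect to the chosen perfect data. In the coordinates $w_n/H_n$, the Lipschitz constants of all scalar components of $\mathbf J^{-1}F-\mathrm{id}$ have sum at most $1/4$. The same holds for $(\mathbf J^G)^{-1}G-\mathrm{id}$.
\end{prop}

\begin{proof}
It suffices to argue locally. By Lemma~\ref{l:est}(iv), a change of $a_S$ is at most $C$ times the sum of the uniform changes of the functions defining $e_S$. Hence $F_n$ is $K_n$-Lipschitz in $w_k$ for $k<n$, and $K_k\omega_k$-Lipschitz for $k>n$.

\step{The diagonal}
Let $n\ge1$, and let $w,w'$ differ only at level $n$. We claim that
\begin{equation}\label{eq:diag}
|F_n(w')-F_n(w)-\mathbf J_n(w_n'-w_n)|\le K_n\zeta_n^{1/4}\,|w_n'-w_n| .
\end{equation}
For $g$ this follows from Lemma~\ref{l:est}(i). Consider the mass of a child $S$ of $T$. In what follows, errors are divided by $|w'_n-w_n|$, and the flat subdivision is that of the perfect datum.

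First freeze $D=\{e_T>0\}$ at its value for $w$. By Lemma~\ref{l:est}(ii) the error is $K_n\omega_n$. Next remove discs of radius $\zeta_n$ about the at most five corners of the subdivision. By Lemma~\ref{l:est}(iv) the error is $K_n\zeta_n$.

By Proposition~\ref{p:structure}, $D$ lies within distance $K_n\delta_n$ of the flat triangle. With a larger $K_n$, a point of $D$ at distance more than $K_n\delta_n$ from a child therefore lies well beyond the line of one of its interior sides. By Lemma~\ref{l:est}(i), the neighbour across that side has smaller $\Psi$ there. Outside the discs, membership in the region of $S$ can thus change only within distance $K_n\delta_n$ of an interior side. There it is decided by the sign of $e_{SS'}$, where $S'$ is the neighbour.

Use coordinates $(t,s)$ along and normal to that side. By Lemma~\ref{l:est}(i), $\partial_se_{SS'}=1+O(K_n\delta_n)$. The zero set is a graph $s=\gamma_w(t)$ with $|\gamma_w|\le K_n\delta_n$, and $\gamma_{w'}-\gamma_w$ equals the flat normal displacement up to an error $K_n\delta_n$. By (P3), except for a set of $t$ of length $\zeta_n^{1/4}$, the segment $|s|\le K_n\delta_n$ lies entirely inside or entirely outside $D$, as prescribed by the perfect datum. Integration in $t$ proves \eqref{eq:diag}.

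For $n=0$, apply the same argument to the arcs of the clean base. The error is arbitrarily small if we choose first the discs small, then $\delta_0$ small, and then $R$ large.

\step{Summation}
Level $n$ has at most $K_n$ components, and $|\mathbf J_n^{-1}|\le K_n$. Apart from the diagonal error at level $0$, the sum in question is at most
\[
\sum_{n\ge1}K_n\Big(\zeta_n^{1/4}+\frac{H_{n-1}}{H_n}\Big)+\sum_{n\ge0}\sum_{k>n}K_nK_k\,\omega_kH_k .
\]
This is small for large $C_3$ and $R$. The argument for $G$ uses only Lemma~\ref{l:est}.
\end{proof}

The contraction principle and the expansion of the determinant give the following, uniformly in $N$.

\begin{cor}\label{c:solve}
On such a set, $\frac12\le\det DF/\det\mathbf J\le2$ almost everywhere. If the set is the closed ball of radius $b$ about $\hat w$ and $\|\mathbf J^{-1}(F(\hat w)-v)\|\le b/4$, then $F(w)=v$ has exactly one solution in it, and $\|w-\hat w\|\le b/3$. The same holds for $G$.
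\end{cor}

\section{The test plan}

\begin{thm}\label{t:plan}
In the chart $F_0$ of the base, consider a segment sufficiently close to $w^\circ$ along which the masses are constant. Let $(\bar\mu_t)_{t\in[0,1]}$ be the corresponding conjugate measures. For every $\eta>0$ there is a test plan with $\sup_tW_2(\mu_t,\bar\mu_t)\le\eta$ almost surely.
\end{thm}

\subsection{Sampling a block}
Fix a frame of level $n$ with $a=\m(D)\ge2^{-n}$. Take a Poisson process on $D\times(0,\infty)$ with intensity $\beta\diff\m\diff u$ and order it by the second coordinate. Its \emph{leading group} consists of the first point and the following ones, up to the first gap longer than $L_n$.

Write the second coordinates of the group as $u+\sigma_k$, with $\min\sigma_k=0$. Then $u$ is exponential with rate $\beta a$ and independent of the other variables. A group of $j\in\{1,2\}$ points has density
\begin{equation}\label{eq:group}
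\beta^j\exp\big(-\beta a(u+\max\sigma_k+L_n)\big).
\end{equation}
The probabilities of $j\ge2$ and $j\ge3$ are at most $\beta aL_n$ and $(\beta aL_n)^2$, respectively.

Call the group \emph{good} if $j\le2$ and, for a suitable order and suitable $\ell,\ell'$, it gives a perfect datum with $\varsigma=e^{(\sigma-\sigma')/2}$.

\begin{lem}\label{l:good}
For large $C_1,C_2,C_3$, the probability that $j\le2$ and the group is not good is at most $8^{-n}/100$. The same bound holds conditionally on $j=1$.
\end{lem}

\begin{proof}
Given the second coordinates, the points are independent and uniform in $D$. By \eqref{eq:frame}, condition (P1), required for both orders, fails with probability at most $C(n+1)2^n\eps_n$.

For a single, (P2) determines $\ell$. For a pair, give $p$ and $p'$ the heights $1$ and $\theta$ above the original triangle. As $\theta$ runs through $(q_1,q_3)$, the ratio of the two flat cell areas increases continuously from $0$ to $\infty$. Choose $\theta$ so that this ratio is $\varsigma^2$. Exchanging the points replaces $\theta$ and the $q_i$ by their reciprocals, so a.s.\ exactly one order has $\theta<q_2$. A common scaling of the heights then gives $g^\flat=0$. Near $q_2$ the logarithm of the ratio is $\eps_n^{-C}$-Lipschitz. The gap between the two depths has density at most $\beta a\le1$. Hence (P2) fails with probability at most $\eps_n^{-C}\eps_n'$.

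For (P3), let $Z=\{|e|\le\zeta_n\}$. For any fixed point $q$,
\[
\int_D\int_0^1\mathbf 1_Z\big(q+t(p-q)\big)\diff t\diff\m(p)\le C\int_0^1\min\{1,\m(Z)/t^2\}\diff t\le C\,\m(Z)^{1/2}.
\]
Apply Markov's inequality to each of the at most seven possible edges. The probability of failure is at most $K_n\zeta_n^{1/4}$.

For (P4), fix the side of a child opposite to its last inserted corner, and move that corner along a ray from the midpoint of the side. The triangles are nested. Between two positions at distance $s$ which satisfy (P1), the mark grows by at least $\min\{s,\eps_n\}^2/K_n$. The mark therefore lies within $\zeta_n$ of a given number with probability at most $K_n\zeta_n^{1/2}$. By Lemma~\ref{l:flat}(i), only $O(n)$ powers of $2$ are relevant.
\end{proof}

We also need the masses to decay, so that groups of three are rare. We enforce this by a change of measure. Set
\[
\chi_n(a)=\big(1-(16/15)^na^3\big)_+,\qquad Z_n=\Ex\Big[\mathbf 1_{\rm good}\prod_S\chi_n(\bar a_S)\Big].
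\]
To \emph{sample a block} means to draw the leading group with the density $Z_n^{-1}\mathbf 1_{\rm good}\prod_S\chi_n(\bar a_S)$ relative to its original law. The variable $u$ remains independent and exponential.

\begin{lem}\label{l:Z}
There is a summable sequence $(c_n)$, depending on $R$, such that for every frame as above with $\chi_{n-1}(a)>0$,
\[
Z_n\ge\chi_{n-1}(a)\exp(-8^{-n}-c_na).
\]
\end{lem}

\begin{proof}
For one uniform point, $\Ex\sum_S(\bar a_S/a)^3$ is the probability that three further points fall into one of its children. Among four points, one which has all the others in its $i$-th child maximizes $b_i$. At most three of the four can thus have this property, and the expectation is at most $3/4$.

Put $x=(16/15)^{n-1}a^3<1$ and $\phi=8^{-n}/100+(\beta aL_n)^2$. Since $a\le(15/16)^{(n-1)/3}$ and $L_n=O(n^2)$, for large $n$ we have $\beta aL_n\le1/8$ and $\phi\le1/30$. Using $\prod(1-x_i)_+\ge1-\sum x_i$, we obtain
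\[
Z_n\ge1-\phi-\tfrac{16}{15}\big(\tfrac34+\tfrac18\big)x=1-\phi-\tfrac{14}{15}x\ge(1-x)(1-15\phi)\ge(1-x)e^{-30\phi}.
\]
We may take $c_n=30\beta^2L_n^2(15/16)^{(n-1)/3}$. For the finitely many other $n$, singles alone give $Z_n\ge e^{-\beta L_n}(1-\frac1{100}-\frac45)$. This suffices because $a\ge2^{-n}$.
\end{proof}

\subsection{Approximating curves}
Translate the segment of Theorem~\ref{t:plan} by a uniform vector in a very small cube, and call the result $v_0(t)$. The corresponding bases $w^0(t)$ stay within $\delta_0/4$ of $w^\circ$. Their masses, which are constant in time, are the marks of level $0$. Set $\Delta_n=(H_{n-1}H_n)^{-1/2}$, so that
\begin{equation}\label{eq:mesh}
H_{n-1}\Delta_n=(H_n\Delta_n)^{-1}=R^{-n-1/2}.
\end{equation}

Suppose that the curve $w^{n-1}(t)$ has been constructed. The \emph{lifetime} of one of its triangles $T$ is the time interval during which no block on its branch is redrawn. We split $T$ at level $n$ if and only if $\bar a_T\ge2^{-n}$. For each such $T$, independently, proceed as follows.
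\begin{enumerate}[(a)]
\item Cut its lifetime by a uniformly shifted grid $\mathcal G_T$ of mesh $\Delta_n$.
\item On each piece sample a block, using the frame of $T$ at the beginning of the piece. Keep its marks and its parameters $\sigma_k$ throughout the piece.
\item Set $\rho_T(t)=\min\{e^{-u/2},\,H_n\operatorname{dist}(t,\mathcal G_T)\}$.
\end{enumerate}
Lemma~\ref{l:Z} applies in (b). Indeed, $\chi_{n-1}(\bar a_T)>0$ by construction if $T$ was born at level $n-1$, and because $\bar a_T<2^{1-n}$ otherwise.

Let $\hat w^n(t)$ consist of $w^{n-1}(t)$ and the sampled variables. Let $v(t)$ consist of $v_0(t)$, the current marks, and the value $0$ for every $g_k$.

\begin{prop}\label{p:curve}
For every $N\ge1$ there is a regular configuration $w^N(t)$ with
\[
F(w^N(t))=v(t),\qquad|w^N(t)-\hat w^N(t)|\le R^{-N/2}.
\]
The datum of each block of level $n$ is within $\delta_n/4$ of its sampled perfect datum. The curves $\mu^N_t=\mu(w^N(t))$ are $W_2$-Lipschitz, with a deterministic constant independent of $N$.
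\end{prop}

\begin{proof}
We use induction on $N$, adding two claims. Between grid times, $|\dot w^N_n|\le CH_n$. At a grid time, all variables which are not redrawn are continuous.

\step{Existence}
By induction and \eqref{eq:mesh}, a frame of level $N$ changes by at most $K_NR^{-N-1/2}$ during one piece. Lemma~\ref{l:est} shows that $F(\hat w^N)-v$ is at most $K_NR^{-N-1/2}$ at level $N$, and at most $K_N\omega_N$ at the earlier levels.

Consider the ball about $\hat w^N$ of radius $b=R^{-N/2}/H_N$ for the norm $\|\cdot\|$. Along any ray in it, as long as the configuration is regular, a datum of level $n$ differs from its sample by at most
\[
K_n\Big(R^{-n-1/2}+\sum_{k\ge n}R^{-k/2}\Big)\le\delta_n/4 .
\]
Likewise $w_0$ stays within $\delta_0/2$ of $w^\circ$. Hence the whole ball is regular, and Corollary~\ref{c:solve} provides $w^N(t)$.

\step{Speed}
At level $k$ we have $|\dot\rho|\le H_k$. By Lemma~\ref{l:est}, $F_n$ is $K_nK_k\omega_k$-Lipschitz in these parameters for every $k$, since $e^\flat$ and $g^\flat$ depend on them only through $z_T$. Between grid times only the component $v_0$ of $v$ varies. Proposition~\ref{p:linear} therefore gives $\|\dot w^N\|\le C$, uniformly in $N$. By Lemma~\ref{l:est}(iii),
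\[
|\dot z_T|\le CH_0+\sum_{k\ge1}K_k\omega_kH_k<\infty .
\]
The masses in \eqref{eq:mu} are the marks, which are constant between grid times. This bounds the $W_2$-speed.

\step{Grid times}
There are finitely many of them. At a point of $\mathcal G_T$ we have $\rho_T=0$, and exactly the blocks of $T$ and its descendants are redrawn. Every term through which these blocks enter the other components of $F$, or the frames of other triangles, contains the factor $\rho_T$. The remaining variables are thus the fixed point of the same contraction on both sides of that time, and so are continuous. All vertices descending from $T$ coincide with $z_T$ and carry total mass $\bar a_T$. Hence $\mu^N_t$ is continuous as well.
\end{proof}

\subsection{The time marginals}
Fix $t$ and $N$. In this subsection constants may depend on $R$ and on the cube, but not on $t$ or $N$.

Almost surely all $\rho_T(t)$ are positive. Since $g_k=0$, the depths of the atoms are the numbers $\tau_k$ in \eqref{eq:depth}. Let $\mathbf x$ be the list of all $(y_k,\tau_k)$, including the base atoms, together with the type.

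\begin{lem}\label{l:density}
For each type, the density of $\mathbf x$ with respect to $\bigotimes_k\diff\m(y_k)\diff\tau_k$ is at most $C\pi(\mathbf x)$, where
\[
\pi(\mathbf x)=\prod_{T\ \rm split}\pi_T,\qquad\pi_T=\beta^{j_T}\exp\big(-\beta a_T(\tau_T^+-\tau_T)\big)
\]
and $j_T$ is the size of the block of $T$.
\end{lem}

\begin{proof}
Fix a possible value $w^*$ of $w^N(t)$, with radii $r_k^*$ and sampled perfect data. Let $J_T$ be their flux matrices. Use the coordinates $(w_0,y_k,h_k/r_k^*)$ on a small neighbourhood $U$ of the corresponding diagram, and define $F$ and $G$ with the parameters of $w^*$. On $U$ the depths are $\tau_k^*-g_k$. Up to translations and signs, $F$ is therefore the list of $v_0$, the marks and the depths, while $G$ is $\mathbf x$.

Suppose that the random diagram lies in $U$. Then the frame and points sampled for each block of level $n$ are within $\delta_n$ of the perfect datum chosen for $w^*$. This necessary condition involves only the choices made up to level $n$. For such a frame, the proof of \eqref{eq:diag} applies to the map from points to marks, with $e^\flat$ in place of $e_{SS'}$. On the $\delta_n$-neighbourhood in question this map is injective, and its Jacobian is at least $(1-8^{-n})|\det J_T|$.

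Next, $-2\log\rho_T(t)$ is the maximum of $u$ and $-2\log(H_n\operatorname{dist}(t,\mathcal G_T))$. By \eqref{eq:mesh} and the bounds $\beta2^{-n}\le\beta a_T\le\frac12$, its density at $s>0$ is at most
\[
\beta a_Te^{-\beta a_Ts}+R^{-n-1/2}e^{-s/2}\le(1+8^{-n})\,\beta a_Te^{-\beta a_Ts}.
\]

Condition on all choices made at levels below $n$. The blocks of level $n$ present at time $t$ are then independent. Although the sampling frame depends on the grid, the Jacobian bound and Lemma~\ref{l:Z} are uniform in it. By \eqref{eq:group}, on the necessary condition above, the marks and depths of the block of $T$ have conditional density at most
\[
\exp(C8^{-n}+c_na_T)\ \frac{\prod_S\chi_n(a_S)}{\chi_{n-1}(a_T)}\ \frac{\pi_T}{|\det J_T|}.
\]
This bound depends only on marks and depths, so we may multiply over all blocks.

The exponentials have bounded product, because level $n$ has at most $2^n$ blocks, of total mass at most one. The factors $\chi$ cancel for every non-base triangle split immediately after its birth. A triangle split later, at level $n\ge2$, has $a_T<2^{1-n}$ and hence $\chi_{n-1}(a_T)\ge1-(2/15)^{n-1}$. These factors also have bounded product. Since $v_0(t)$ has bounded density, the values of $F$ on the event $U$ have density at most $C\pi/\prod_T|\det J_T|$.

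By Corollary~\ref{c:solve}, $|\det DF|/|\det DG|\le C\prod_T|\det J_T|$. The area formula gives the assertion on $G(U)$. Finally, $\mathbf x$ determines the diagram and $\Gamma$, so these local bounds prove the lemma.
\end{proof}

Let $X$ be a Borel set of full measure consisting of possible values of $\mathbf x$. For $\mathbf x\in X$ set
\[
\Omega(\mathbf x)=\bigcup_{S\in\cT_N}D_S\times(-\infty,\tau_S).
\]
We say that $\mathbf x$ \emph{fits} a point configuration $\Pi$ if its atoms belong to $\Pi$ and no other point of $\Pi$ lies in $\Omega(\mathbf x)$.

\begin{lem}\label{l:unique}
At most one $\mathbf x\in X$ fits a given $\Pi$.
\end{lem}

\begin{proof}
Let $\mathbf x$ and $\mathbf x'$ both fit. Their base atoms are exactly the points of $\Pi$ of depth less than $L_0$, and are labelled by their positions. Suppose that their atoms agree at each level below $n$, where $n\le N+1$.

Truncate both configurations after level $n-1$. This changes $G$ by at most $K_n\omega_n$. By Corollary~\ref{c:solve}, each truncation is within $R^{-n}$ of a regular configuration whose atoms have exactly the common positions and depths. These two configurations give the same diagram. Thus the types agree up to level $n-1$; the order in a pair is visible from the triangulation. For $n=N+1$ this ends the proof.

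Let $n\le N$ and $T\in\cT_{n-1}$. All versions of $e_T$, formed with either configuration truncated after any level from $n-1$ on, differ by at most $K_nR^{-n}$. The two marks of $T$ obey the same bound. By (P4), or the choice of the base, $T$ is split at level $n$ in both configurations or in neither.

Suppose that it is split. Let $E=\{e_T\ge\eps_n/2\}$ for one of these versions. Both blocks lie in $E$, and every version of $e_T$ is positive on $E$. Hence an atom of level at least $n$ lying in $E$ belongs to the block of $T$ or of a descendant. In the latter case its depth is at least $\tau_T^+$. Moreover $E\times(-\infty,\tau_T^+)\subset\Omega(\mathbf x)$.

The block of $T$ in $\mathbf x$ is therefore the leading group of the points of $\Pi$ over $E$ which were not used at earlier levels. The same holds for $\mathbf x'$, so the two blocks agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plan}]
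Let $\Pi$ have intensity \eqref{eq:intensity}. The intensity of $\Omega(\mathbf x)$ is at most
\[
C+\beta\sum_{S\in\cT_N}a_S(\tau_S-L_0)=C+\beta\sum_{T\ \rm split}a_T(\tau_T^+-\tau_T),
\]
and $\sum_ke^{-\tau_k}=\Gamma<2$. Let $\Xi\ge0$ be a measurable function of point configurations. Lemma~\ref{l:unique} and the multivariate Mecke formula \cite[Thm.~4.4]{LP18} yield
\[
\Ex\,\Xi(\Pi)\ \ge\ \Ex\sum_{\mathbf x\in X\text{ fits }\Pi}\Xi(\Pi)\ \ge\ \frac1C\int_X\pi(\mathbf x)\,\Ex\,\Xi\big(\mathbf x\cup(\Pi\setminus\Omega(\mathbf x))\big)\diff\mathbf x,
\]
where the integral includes the sum over types.

Complete the random list $\mathbf x$ by an independent Poisson process outside $\Omega(\mathbf x)$. By Lemma~\ref{l:density}, the law of the result is at most $C$ times that of $\Pi$. A triangle of $\cT_N$ is born at a level $j\ge N/C_0-1$ and has $\tau_S\ge L_j$. The expected total mass of the added atoms therefore tends to zero. Since conjugation is uniformly continuous,
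\[
\limsup_N\Ex\,\Phi(\mu_t^N)\le C\int_\sP\Phi\diff\PP\qquad\text{for all continuous }\Phi\ge0 .
\]
By Proposition~\ref{p:curve} and the compactness of $\sP$, the laws of the curves $\mu^N$ have a weakly convergent subsequence. Its limit is a test plan.

Finally, $|w^N_0(t)-w^0(t)|\le\sum_{k\ge1}R^{-k/2}$, and every vertex is within $K_1\omega_1$ of its base vertex. Thus $W_2(\mu_t^N,\bar\mu_t)\le\eta$ for all $N$ and $t$, provided that $R$ is large and the cube is small.
\end{proof}

\section{Proof of the Main Theorem}

Let $f$ be a cylinder function with $\cE(f)=0$. We show that $\|\nabla f\|(\m)=0$.

\step{Invariance}
Apply \eqref{eq:test} to the plans of Theorem~\ref{t:plan} and let $\eta\to0$. It follows that $f$ is constant along every smooth curve of bases with constant masses. The restriction on powers of $2$ is removed by continuity, since the masses are part of a chart.

Take a base from Proposition~\ref{p:base}, with conjugate measure $\mu$, and set $V=V_\mu$. The linear form $\sum_Ta_T\langle\nabla V(z_T),\mathrm dz_T\rangle$ vanishes wherever all $\mathrm da_T$ do. Hence there are numbers $\lambda_T$ with
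\begin{equation}\label{eq:lagrange}
\sum_Ta_T\langle\nabla V(z_T),\mathrm dz_T\rangle=\sum_T\lambda_T\diff a_T .
\end{equation}

\step{Opening one more cell}
Fix a triangle $S$. Put $\mathbf v=\nabla V(z_S)$, and let $\jmath$ be the density of $\m$ in normal coordinates at $z_S$. Insert a central point $y\in D_S$, with tent $\Lambda^y$ and height $h$.

By Lemma~\ref{l:clean}, at $h=0$ the new masses form a submersion in the old variables and $y$. We may therefore let these variables depend smoothly on $h\ge0$ so that all masses stay constant. For small $h>0$ the diagrams are bases, so $f$ is constant along this curve.

Differentiate at $h=0$. By Lemma~\ref{l:insert}, the opening of the new cell contributes
\[
-\int_{D_S}\langle\mathbf v,\nabla\Lambda^y\rangle\,\jmath\diff p .
\]
By \eqref{eq:lagrange}, the motion of the old variables contributes $-\sum_T\lambda_T\,\partial_ha_T$. By Lemma~\ref{l:clean}(ii), this is the integral of $\Lambda^y$ against a measure on $\partial D_S$ which does not depend on $y$. After integration by parts we obtain
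\begin{equation}\label{eq:tent}
\int\Lambda^y\diff\mathfrak s=0\qquad\text{for all $y$ in a non-empty open subset of $D_S$}.
\end{equation}
Here $\mathfrak s$ is a fixed finite signed measure on $D_S$ without atoms, and its density in the interior of $D_S$ is $\partial_{\mathbf v}\jmath$.

\step{Inverting the tent transform}
For $u\in(0,\infty)^3$,
\[
\int\min_i\big(u_ib_i(p)\big)\diff\mathfrak s(p)=\int\!\!\int_0^\infty\prod_i\mathbf 1_{\{s/b_i(p)\le u_i\}}\diff s\diff\mathfrak s(p).
\]
The right-hand side is the distribution function of the image of $\mathfrak s\otimes\mathrm ds$ under the injective map $(p,s)\mapsto(s/b_i(p))_i$. By \eqref{eq:tent} and homogeneity, it vanishes on the open cone generated by the vectors $(1/b_i(y))_i$. The image measure therefore vanishes on that cone, and so $\partial_{\mathbf v}\jmath=0$ on an open subset of $D_S$.

On the other hand, $\jmath(p)=\jmath(0)\big(1-\kappa(z_S)|p|^2/6+O(|p|^3)\big)$ has positive definite Hessian on $D_S$ for small $\varrho$. Hence $\mathbf v=0$.

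Since $S$ was arbitrary, $\|\nabla f\|(\mu)=0$. Now $W_2(\mu,\m)\le2\varrho$, and $\|\nabla f\|$ is continuous. Letting $\varrho\to0$ gives $\|\nabla f\|(\m)=0$. \qed

\end{document}
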